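\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\tI}{\tilde{I}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
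\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf On reading equations and fields of definition\\[4pt] from periods}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati and Sert\"oz use the periods of a subvariety to recover its equations, and the periods of a divisor to find a field over which a multiple of its class is represented. We give simpler proofs of both results, in their full generality. For the first, we write down a tube around the subvariety and let its radius go to zero. This replaces the \v{C}ech computation of Carlson and Griffiths. For the second, we take the member of a linear system that vanishes most at a point and add up its conjugates. This replaces Galois cohomology and the Brauer group.
\end{abstract}

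\section{Introduction}

The Hodge conjecture predicts which cohomology classes come from subvarieties, but it does not say how to find the subvarieties. Movasati and Sert\"oz~\cite{MS} prove two general results in this direction. The one behind their title and their algorithm is a reconstruction theorem: the periods of a middle dimensional subvariety of a hypersurface define an ideal which contains its equations, and in good cases contains nothing else in low degree. The other, \cite[Theorem~4.5]{MS}, gives fields of definition for divisors. In this article we prove both by direct arguments. The two computer calculations of Picard groups that illustrate the algorithm in~\cite[\S 3.1]{MS} are not repeated here.

The inclusion on which reconstruction rests goes back to Griffiths and Harris~\cite[4.a.4]{GH}. It is deduced in~\cite{MS} from the Hodge decomposition and the Carlson--Griffiths formula~\cite{CG}, which expresses a residue as a \v{C}ech cocycle after repeatedly lowering its pole order. That formula also underlies the cycle class computations of Villaflor~\cite{Vil} and of Favero and Kelly~\cite{FK}. For surfaces there is a short argument of Ellingsrud and Peskine~\cite{EP}, recalled in~\cite[\S 2]{CPS}, which applies once the residue map has been identified with a connecting homomorphism in sheaf cohomology. Our proof works in every dimension and starts from the definition of the residue.

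\subsection{Outline of the proof}

Let $X=Z(f)\subset\Pp^{2m+1}$ be smooth and let $Y\subset X$ have dimension $m$. The periods of $Y$ are the integrals of forms $p\,\Omega/f^{m+1}$ over a tube around $Y$. We parametrize the tube by $x+t\xi(x)$, with $x\in Y$ and $\xi$ normal to $X$. Then $f^{m+1}$ vanishes to order $m+1$ in $t$. Since $Y$ has only $m$ independent holomorphic differentials, $\Omega$ vanishes to order at least $m$. So the pole along $Y$ is simple, and it disappears when $p$ vanishes on $Y$. Shrinking the tube shows that the period is zero in that case. This is the inclusion $I(Y)\subset\tI_{[Y]}$ of~\cite[Proposition~2.2]{MS}, see Theorem~\ref{thm:tube}.

\subsection{Applications to reconstruction}

Macaulay's duality theorem turns this inclusion into an exact description of $\tI_{[Y]}$ in the two cases treated in~\cite{MS}. For complete intersections the deduction is due to Dan~\cite{Dan}, and we include it in full (Corollary~\ref{cor:ci}). For a twisted cubic we restrict the partial derivatives of $f$ to the curve and read off the whole ideal (Corollary~\ref{cor:cubic}). This needs neither Gieseker's lemma nor a case analysis. It also covers quartic surfaces, a case left open in~\cite{MS} and settled by Cifani, Pirola and Schlesinger~\cite{CPS}.

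\subsection{Fields of definition of divisors}

The difficulty in~\cite[Theorem~4.5]{MS} is that an invariant divisor class need not contain an invariant divisor. The proof there quotes results on the resulting obstruction in the Brauer group~\cite{CM}, and descent of projective spaces to Brauer--Severi varieties~\cite{GS}. Koll\'ar~\cite{Kol} develops this theory without Galois cohomology, using a category of geometrically split vector bundles and their endomorphism algebras.

We write down the required objects instead (Theorem~\ref{thm:field}). A point with local parameters singles out one member of each linear system, and the sum of these members over conjugate points is the invariant divisor. The Brauer--Severi variety is the image of the map that multiplies a divisor by the degree of the point. The only descent we use is the uniqueness of the reduced row echelon form.

\subsection{Notation}

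We write $H$ for the hyperplane class, $\sim$ for linear equivalence and $|D|$ for the complete linear system of a divisor over $\C$. Homology and cohomology are identified by Poincar\'e duality. The symbols $\PH^n$ and $F^\bullet$ denote primitive cohomology and the Hodge filtration. The degree $u$ part of a graded ring or ideal $A$ is $A_u$, which is zero for $u<0$.

\section{Recovering equations from periods}

Let $n=2m\ge2$, let $S=\C[x_0,\dots,x_{n+1}]$ and let $X=Z(f)\subset\Pp^{n+1}$ be a smooth hypersurface of degree $d$. If $X$ is given over a subfield of $\C$ we extend scalars. Put $f_j=\partial f/\partial x_j$ and $\jac(f)=(f_0,\dots,f_{n+1})$.

\subsection{The ideal of a cycle and a shrinking tube}

Set
\[
 \sigma=(m+1)(d-2),\qquad
 \Omega=\sum_{j=0}^{n+1}(-1)^jx_j\,\dd x_0\wedge\dots\wedge\widehat{\dd x_j}\wedge\dots\wedge\dd x_{n+1}.
\]
For $p\in S_\sigma$ the expression $\eta_p=p\,\Omega/f^{m+1}$ defines a closed form on $\Pp^{n+1}\setminus X$. Its residue $\omega_p\in\HH^n(X,\C)$ is defined by
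\begin{equation}\label{eq:res}
 \int_\delta\omega_p=\frac1{2\pi i}\int_{\tau(\delta)}\eta_p,\qquad \delta\in\HH_n(X,\Z).
\end{equation}
Here $\tau(\delta)$ is Leray's tube: the boundary of any smooth tubular neighborhood of $X$ is a circle bundle over $X$, and $\tau(\delta)$ is its restriction to a cycle representing $\delta$, see~\cite{Gri}.

\begin{definition}[{\cite[Definition~2.1]{MS}}]
For an algebraic class $\delta\in\HH_n(X,\Z)$, let $\lambda_\delta\colon S_\sigma\to\C$ be the linear form $p\mapsto\int_\delta\omega_p$. The homogeneous ideal $\tI_\delta\subset S$ is given by
\[
 \tI_{\delta,u}=\{p\in S_u\mid\lambda_\delta(pq)=0\text{ for all }q\in S_{\sigma-u}\}.
\]
\end{definition}

\begin{theorem}\label{thm:tube}
Let $Y\subset X$ be a closed subscheme of pure dimension $m$. Then $I(Y)\subset\tI_{[Y]}$.
\end{theorem}

\begin{proof}
As $I(Y)$ is an ideal, we have to show that $\lambda_{[Y]}(p)=0$ for $p\in I(Y)_\sigma$. By linearity in the cycle we may take $Y$ reduced and irreducible.

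On the punctured affine cone over $X$ put
\[
 \xi(x)=\frac{\overline{\nabla f(x)}}{\|\nabla f(x)\|^2},\qquad z(x,t)=x+t\,\xi(x),\quad t\in\C.
\]
Since $\sum_j f_j\xi_j=1$, Taylor's formula gives
\begin{equation}\label{eq:f}
 f(z)=t+O(t^2).
\end{equation}
We have $z(cx,c^dt)=c\,z(x,t)$ for $c\in\C^\times$. Hence $z$ defines a smooth map from a neighborhood of the zero section of $\co_X(d)$ to $\Pp^{n+1}$. It is the identity on $X$, and by~\eqref{eq:f} it sends the fibers to discs transverse to $X$. It is therefore a tubular neighborhood. For small $\varepsilon>0$, a tube over $Y$ is given by
\begin{equation}\label{eq:tube}
 [x]\in Y,\qquad t=\varepsilon\|x\|^de^{i\theta},\qquad\theta\in[0,2\pi].
\end{equation}
As always, integration takes place over the smooth locus $Y_\reg$, which has finite volume.

Cover $X$ by the compact sets $X_k=\{|x_k|=\max_j|x_j|\}$, and normalize $x_k=1$ near $X_k$. Each term of $z^*\Omega$ contains a product of $2m+1$ of the forms
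\[
 \dd z_j=\dd x_j+\xi_j\,\dd t+t\,\dd\xi_j.
\]
Expand these products over $Y_\reg$. The functions $x_j$ are holomorphic and $\dim Y=m$, so a nonzero term has at most $m$ factors $\dd x_j$. Each of the remaining factors, of which there are at least $m+1$, equals $t$ times $\xi_j\,\dd t/t$ or $t$ times $\dd\xi_j$. On the tube~\eqref{eq:tube} the form
\[
 \dd t/t=\dd\log\|x\|^d+i\,\dd\theta
\]
does not depend on $\varepsilon$. Like $x_j$, $\xi_j$ and their differentials, it is bounded on the compact set $X_k\times[0,2\pi]$. So, uniformly on $(Y_\reg\cap X_k)\times[0,2\pi]$,
\[
 z^*\Omega=O(\varepsilon^{m+1}),\qquad f(z)^{-m-1}=O(\varepsilon^{-m-1}),\qquad p(z)=O(\varepsilon).
\]
The second estimate comes from~\eqref{eq:f} and the third from $p(x)=0$. The integral of $\eta_p$ over the tube is thus $O(\varepsilon)$. By~\eqref{eq:res} it equals $2\pi i\,\lambda_{[Y]}(p)$ for all small $\varepsilon$, so it is zero.
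\end{proof}

\begin{remark}
The proof uses no Hodge theory and no sheaf cohomology. The singularities of $Y$ play no role, because all the bounds are taken on $X$. The choice of $\xi$ is the one familiar from the Bochner--Martinelli kernel.
\end{remark}

\subsection{Complete intersections}

To bound $\tI_{[Y]}$ from above we use two textbook theorems, as do~\cite{Dan} and, through it,~\cite{MS}.

The first is due to Griffiths~\cite{Gri}, see~\cite[Theorems~6.5 and~6.10]{Voi}. It states that the classes $\omega_p$, $p\in S_\sigma$, span $F^m\PH^n(X,\C)$, and that $\omega_p\in F^{m+1}$ when $p\in\jac(f)$. Now $F^m\PH^n$ and its complex conjugate span $\PH^n$, while an algebraic class $\delta$ is real and annihilates $F^{m+1}$. This gives:
\begin{itemize}
\item[(G)] \emph{The form $\lambda_\delta$ vanishes on $\jac(f)_\sigma$. It is zero if and only if $\delta\in\Q H^m$.}
\end{itemize}

The second is due to Macaulay, see~\cite[Theorem~6.19]{Voi}. Let $A$ be a polynomial ring over $\C$ in $r$ variables. Let $J\subset A$ be generated by $r$ forms $a_j$ of positive degree with no common zero in $\Pp^{r-1}$, and put $e=\sum_j(\deg a_j-1)$. Then $(A/J)_e$ has dimension one, and the pairing $(A/J)_u\times(A/J)_{e-u}\to(A/J)_e$ is perfect for every $u$. This gives:
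\begin{itemize}
\item[(M)] \emph{If $\ell\neq0$ is a linear form on $A_e$ that vanishes on $J_e$, then $J_u=\{p\in A_u\mid\ell(pA_{e-u})=0\}$ for all $u$.}
\end{itemize}

Let $Y\subset X$ be a complete intersection in $\Pp^{n+1}$ with ideal $(g_0,\dots,g_m)$, where $0<\deg g_j<d$. Write $f=g_0h_0+\dots+g_mh_m$ with $h_j$ homogeneous. The next statement contains~\cite[Corollaries~2.6 and~2.7]{MS}. The linkage argument in its proof is that of~\cite[Proposition~2.14]{Dan}.

\begin{corollary}\label{cor:ci}
We have $\tI_{[Y]}=(g_0,\dots,g_m,h_0,\dots,h_m)$. In particular, $\tI_{[Y],u}=I(Y)_u$ for $u<d-\max_j\deg g_j$.
\end{corollary}

\begin{proof}
Let $J$ be the ideal on the right. A common zero of its $n+2$ generators would be a singular point of $X$. So there is none, and any $m+1$ of the generators cut out a scheme of pure dimension $m$. The number $e$ attached to $J$ is $(m+1)(d-2)=\sigma$.

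Let $Y_j\subset X$ be obtained by replacing $g_j$ with $h_j$ in the equations of $Y$. The cycle $Y+Y_j$ is cut out on $X$ by the $g_k$ with $k\ne j$, so its class is a multiple of $H^m$. By (G) we have $\lambda_{[Y_j]}=-\lambda_{[Y]}$. Theorem~\ref{thm:tube}, applied to $Y$ and to each $Y_j$, shows that $\lambda_{[Y]}$ vanishes on $J_\sigma$.

The scheme $Y'=Z(h_0,\dots,h_m)\subset X$ is disjoint from $Y$. If $[Y]=cH^m$, then $c>0$ and $0=[Y]\cdot[Y']=c\deg Y'$, which is absurd. Hence $\lambda_{[Y]}\neq0$ by (G), and (M) gives $\tI_{[Y]}=J$. The last assertion holds because $\deg h_j=d-\deg g_j$.
\end{proof}

\subsection{Twisted cubics}

Let $n=2$ and let $T\subset X$ be a twisted cubic. Choose coordinates in which $T$ is parametrized by $(s^3,s^2t,st^2,t^3)$, and put $A=\C[s,t]$. Restriction $p\mapsto p|_T$ maps $S_u$ onto $A_{3u}$. Its kernel $I(T)$ is generated by the three quadrics in the expression
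\[
 f=l_0\,(x_0x_2-x_1^2)+l_1\,(x_0x_3-x_1x_2)+l_2\,(x_1x_3-x_2^2),\qquad l_j\in S_{d-2}.
\]
Define two binary forms of degree $3d-5$ by
\[
 a=s\,l_0|_T+t\,l_1|_T,\qquad b=s\,l_1|_T+t\,l_2|_T.
\]

\begin{corollary}\label{cor:cubic}
If $d\ge4$ then $\tI_{[T]}=\{p\in S\mid p|_T\in(a,b)\}$. In particular, $\tI_{[T],u}=I(T)_u$ for $u\le d-2$, and the quadrics in $\tI_{[T]}$ generate $I(T)$.
\end{corollary}

\begin{proof}
Put $\phi_j=f_j|_T$. Differentiating the expression for $f$ gives
\[
 \phi_0=t^2a,\qquad\phi_1=-2st\,a+t^2b,\qquad\phi_2=s^2a-2st\,b,\qquad\phi_3=s^2b.
\]
Since $X$ is smooth, $a$ and $b$ have no common zero in $\Pp^1$. The number $e$ attached to $(a,b)$ is $6d-12=3\sigma$. The formulas for $\phi_0$ and $\phi_3$, together with
\[
 s\phi_2+2t\phi_3=s^3a,\quad 2s\phi_1+t\phi_2=-3s^2t\,a,\quad
 s\phi_1+2t\phi_2=-3st^2b,\quad 2s\phi_0+t\phi_1=t^3b,
\]
show that the ideal $(\phi_0,\dots,\phi_3)$ contains $aA_3+bA_3$. For $d\geq 4$ we have $3\sigma\ge(3d-5)+3$, and therefore
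\[
 (a,b)_{3\sigma}=\sum_j\phi_jA_{3(d-3)}=\jac(f)_\sigma|_T.
\]

By Theorem~\ref{thm:tube} there is a linear form $\ell$ on $A_{3\sigma}$ with $\lambda_{[T]}(p)=\ell(p|_T)$. By (G) it vanishes on $(a,b)_{3\sigma}$. Adjunction gives $T^2=-2-3(d-4)<0$, so $[T]\notin\Q H$ and $\ell\ne0$. Since restriction is surjective in each degree, (M) gives the first assertion. For the second, note that $3u<3d-5$ when $u\le d-2$.
\end{proof}

\begin{remark}
For $d\ge5$ this contains~\cite[Proposition~2.15]{MS}. For $d=4$ it shows that the two equivalent conditions of~\cite[Proposition~2.13]{MS} always hold. That was first proved in~\cite{CPS}, using normal bundles. In their language, $(a,b)$ is the map $\co_{\Pp^1}(5)^{\oplus2}\to\co_{\Pp^1}(3d)$ from the normal bundle of $T$ in $\Pp^3$ to that of $X$.
\end{remark}

\section{Divisors over the field of their periods}

Now let $X$ be a smooth, geometrically integral projective variety of any dimension $n\ge1$ over a field $\kk\subset\C$.

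\begin{definition}
For a divisor $Z$ on $X_\C$, let $\kk_Z$ be the field generated over $\kk$ by the periods
\[
 p_\omega(Z)=\frac1{(2\pi i)^{n-1}}\int_Z\omega,\qquad\omega\in\HH^{2n-2}_\dR(X/\kk).
\]
\end{definition}

We recall the standard properties of the Chern class $c_1(Z)\in\HH^2_\dR(X/\kk)\otimes_\kk\C$, see~\cite[\S 1]{Del}. It is represented by the logarithmic differentials of transition functions, so $c_1$ commutes with $\aut(\C/\kk)$. It corresponds to $2\pi i$ times the topological class of $Z$. Finally $p_\omega(Z)=\Tr(\omega\cup c_1(Z))$, where $\Tr(\,\cdot\cup\cdot\,)$ is a perfect pairing defined over $\kk$. The periods of $Z$ against a $\kk$-basis are thus the coordinates of $c_1(Z)$ in the dual basis. In particular, for $\gamma\in\aut(\C/\kk)$,
\begin{equation}\label{eq:fix}
 c_1(\gamma Z)=c_1(Z)\quad\Longleftrightarrow\quad\gamma\in\aut(\C/\kk_Z).
\end{equation}

\subsection{A distinguished member of a linear system}

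We need two short lemmas. The first is Weil's classical criterion for a field of definition.

\begin{lemma}\label{lem:weil}
Let $\KK\subset\C$ be a subfield. A closed subscheme of $\Pp^N_\C$ that is stable under $\aut(\C/\KK)$ is defined over $\KK$.
\end{lemma}

\begin{proof}
Each graded piece of its ideal has a unique basis in reduced row echelon form with respect to the monomials. By uniqueness, the coefficients of this basis lie in the fixed field of $\aut(\C/\KK)$, which is $\KK$.
\end{proof}

Call a point $P\in X(\C)$, together with an ordered system of local parameters $y_1,\dots,y_n\in\co_{X_\C,P}$, a \emph{frame}. For a nonzero series in $\C[[y_1,\dots,y_n]]$ let $\nu\in\N^n$ be the lexicographically smallest exponent that occurs in it. Multiplying by a unit does not change $\nu$. So an effective divisor $D$ has a well defined value $\nu(D)$, computed from any local equation at $P$.

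\begin{lemma}\label{lem:max}
Fix a frame. Every nonempty linear system $|D|$ has exactly one member on which $\nu$ is largest.
\end{lemma}

\begin{proof}
Trivialize $\co(D)$ near $P$, so that its global sections form a finite dimensional space of power series. Series with distinct values of $\nu$ are linearly independent, so there is a largest value. Suppose that $s$ and $s'$ both attain it. Choose $c\in\C$ so that the corresponding monomial cancels in $s-cs'$. If $s-cs'$ were nonzero it would have a larger value. Hence $s=cs'$.
\end{proof}

\begin{remark}
The function $\nu$ is Okounkov's valuation, and the cancellation above is its basic property~\cite[\S 1.1]{LM}. On a curve the distinguished member is the osculating divisor at $P$. The closest use of such a device for descent that we know is Koll\'ar's second proof of Ch\^atelet's theorem~\cite[\S 1]{Kol}, where an anticanonical divisor on a Brauer--Severi variety is selected by its jet at a rational point.
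\end{remark}

\subsection{The invariant divisor and the Brauer--Severi variety}

\begin{theorem}[{\cite[Theorem~4.5]{MS}}]\label{thm:field}
Assume $\HH^1(X,\co_X)=0$. Let $d_1$ be an integer that kills the torsion of $\HH^2(X^\an,\Z)$, and suppose that $X(\kk')\ne\emptyset$ for an extension $\kk'/\kk$ of degree $d_2$. Let $Z$ be a divisor on $X_\C$.
\begin{enumerate}
\item Some divisor defined over $\kk_Z$ is linearly equivalent to $d_1d_2Z$.
\item If $|d_1Z|\ne\emptyset$, then a Brauer--Severi variety over $\kk_Z$ parametrizes $|d_1Z|$, and the universal divisor is defined over $\kk_Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Gamma=\aut(\C/\kk_Z)$ and $D=d_1Z$. As in~\cite{MS}, we first note that the class of $D$ is invariant. For $\gamma\in\Gamma$, the class of $\gamma Z-Z$ in $\HH^2(X^\an,\Z)$ is torsion by~\eqref{eq:fix}, so that of $\gamma D-D$ is zero. Since $\HH^1(X,\co_X)=0$, the exponential sequence shows that $\pic(X_\C)$ injects into $\HH^2(X^\an,\Z)$. Hence $\gamma D\sim D$.

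\emph{Item 1.} Suppose first that $|D|\neq\emptyset$. Choose a point of $X(\kk')$ and local parameters of $X_{\kk'}$ at it. Each of the $d_2$ embeddings $\iota\colon\kk'\to\C$ over $\kk$ turns these into a frame. Let $D_\iota\in|D|$ be the member that Lemma~\ref{lem:max} attaches to this frame.

An element $\gamma\in\Gamma$ permutes the members of $|D|$ and carries the frame of $\iota$ to the frame of $\gamma\iota$. It acts on the corresponding power series coefficient by coefficient, so it preserves $\nu$. By uniqueness, $\gamma D_\iota=D_{\gamma\iota}$. Therefore
\[
 E=\sum_\iota D_\iota\ \sim\ d_2D
\]
is fixed by $\Gamma$, and it is defined over $\kk_Z$ by Lemma~\ref{lem:weil}. In general, let $H$ be a hyperplane section defined over $\kk$. Apply the same argument to $D+cH$ with $c\gg0$, and subtract $d_2cH$ from the result.

\emph{Item 2.} As $E$ is defined over $\kk_Z$, so is a basis of $\HH^0(X_\C,\co(E))$. This basis identifies $|E|$ with $\Pp^N_\C$, compatibly with $\Gamma$, and the universal divisor $\mathcal{E}\subset X_\C\times\Pp^N_\C$ is defined over $\kk_Z$. Consider the morphism
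\[
 \mu\colon|D|\to|E|,\qquad D'\mapsto d_2D',
\]
given on sections by $s\mapsto s^{d_2}$. It is injective. So is its differential, because $d_2s^{d_2-1}s'\in\C s^{d_2}$ forces $s'\in\C s$. Thus $\mu$ is a closed embedding. Its image is stable under $\Gamma$, since $\gamma(d_2D')=d_2\gamma(D')$. By Lemma~\ref{lem:weil} the image is $B_\C$ for a subvariety $B\subset\Pp^N$ over $\kk_Z$. This $B$ is a Brauer--Severi variety: $B_\C\simeq|D|$ is a projective space, and such an isomorphism specializes from $\C$ to the algebraic closure of $\kk_Z$.

Finally, let $\mathcal{D}\subset X_\C\times B_\C$ be the universal divisor of $|D|$. The restriction of $\mathcal{E}$ to $X_\C\times B_\C$ is $d_2\mathcal{D}$. So $\Gamma$ fixes $d_2\mathcal{D}$, hence fixes $\mathcal{D}$, and Lemma~\ref{lem:weil} applies once more.
\end{proof}

\begin{example}
Let $X$ be the conic $x^2+y^2+z^2=0$ over $\Q$, as in~\cite[Remark~4.8]{MS}, and let $Z$ be a point. Then $\kk_Z=\Q$, and we take $d_1=1$ and $\kk'=\Q(i)$. The divisor $E$ is a pair of conjugate points and $|E|$ is the dual plane. The variety $B$ is the conic of tangent lines to $X$.
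\end{example}

\subsection{The degree of the field}

For completeness we deduce the degree bound of~\cite[Theorem~4.12]{MS}. As there, the input is Minkowski's theorem~\cite{Min} that the order of a finite subgroup of $\GL(r,\Z)$ divides
\[
 M(r)=\prod_{p\text{ prime}}p^{\sum_{j\ge0}\lfloor r/(p^j(p-1))\rfloor}.
\]

\begin{corollary}
In the setting of Theorem~\ref{thm:field}, let $\rho$ be the Picard number of $X_\C$. Then $\pic(X_\C)\otimes\Q$ has a basis of divisors defined over one extension of $\kk$, of degree dividing $M(\rho-1)$. If $d_1=d_2=1$, they can be chosen to form a $\Z$-basis of $\pic(X_\C)$.
\end{corollary}

\begin{proof}
Let $\Lambda\simeq\Z^\rho$ be the image of $c_1$, and let $G$ be the image of $\aut(\C/\kk)$ in $\GL(\Lambda)$. If $n=1$ then $G$ is trivial. Otherwise, $G$ fixes $H$ and preserves intersection numbers, so it acts faithfully on the lattice $\{D\in\Lambda\mid D\cdot H^{n-1}=0\}$ of rank $\rho-1$. It preserves the form $D^2\cdot H^{n-2}$, which is negative definite there by the Hodge index theorem. So $G$ is finite and $|G|$ divides $M(\rho-1)$.

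Choose divisors $Z_1,\dots,Z_\rho$ giving a basis of $\Lambda$. By~\eqref{eq:fix}, the tuple of their periods against a $\kk$-basis has exactly $|G|$ conjugates over $\kk$. It therefore generates an extension of degree $|G|$. Now apply Theorem~\ref{thm:field} to each $Z_j$. If $d_1=1$ then $\pic(X_\C)\simeq\Lambda$, which gives the last assertion.
\end{proof}

\end{document}
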